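\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\bf Complete asymptotic expansions for multidimensional random
sequential packing at saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_\la$ be the number of translates of a convex solid accepted when a
cube of volume $\la$ is saturated by random sequential packing. For every
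dimension and every solid, we show that near the origin of the complex plane
the cumulant generating function of $N_\la$ is a polynomial in the side
length, up to an exponentially small error. For the mean, the variance and
each higher cumulant, the error is superexponentially small. We expand
$P[N_\la=n]$ to all orders, uniformly over a range of $n$ of width
proportional to $\la$, and we find the exact asymptotics of the error in the
central limit theorem. The proofs use a cluster expansion, and a
construction of two packings which exclude the same region and differ in
cardinality by one.
\end{abstract}

\section{Main results}\label{secmain}

Fix $d\in\N$ and a compact convex set $S\subset\R^d$ with non-empty
interior. For $\la\ge1$ put
\[
L:=\la^{1/d},\qquad Q_\la:=[0,L)^d .
\]
Draw points $x_1,x_2,\ldots$ independently and uniformly from $Q_\la$.
Examine the solids $x_1+S,x_2+S,\ldots$ in turn, and {\em accept} each one
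that is disjoint from all those accepted before it. The total number $N_\la$
of accepted solids is finite. It is the {\em jamming number} of random
sequential adsorption (RSA) with infinite input.

For $d=1$, R\'enyi \cite{Re} computed $\lim\la^{-1}\E N_\la$. Dvoretzky and
Robbins \cite{DR} proved asymptotic normality, and showed that the mean and
variance are affine in $\la$ up to superexponentially small errors. These
results rest on the fact that the first car splits the interval into two
independent parts, which has no analogue for $d\ge2$.

In general dimension, Penrose \cite{Pe} proved that
$\mu:=\lim\la^{-1}\E N_\la$ exists. Schreiber, Penrose and Yukich
\cite{SPY} proved that $\la^{-1}\Var N_\la\to\sigma^2>0$ and that
\begin{equation}\label{old}
\E N_\la=\mu L^d+O(L^{d-1}),\qquad
\sup_{t}|P[Z_\la\le t]-\Phi(t)|=O\big((\log\la)^{3d}\la^{-1/2}\big).
\end{equation}
Here $Z_\la:=(N_\la-\E N_\la)/(\Var N_\la)^{1/2}$, and $\Phi$ is the
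standard normal distribution function. Duerinckx and Gloria \cite{DG}
removed the logarithm from \eqref{old}, gave a rate of convergence for the
variance, and analysed a more efficient scheme for approximating $\mu$. To
our knowledge, theirs are the strongest previous results on the law of
$N_\la$ for $d\ge2$.

We replace these bounds by asymptotic expansions, with no further assumption
on $d$ or $S$. The first concerns the cumulants $\cum_k(N_\la)$. The side
$L$ tends to infinity through real values, and the logarithm of a moment
generating function is always the continuous branch vanishing at $0$.

\begin{theo}\label{thm1}
There are $r>0$ and holomorphic functions $\Lambda_0,\ldots,\Lambda_d$ on
$\{|z|<r\}$, depending only on $S$, with the following properties. For large
$\la$, the function $\E e^{zN_\la}$ has no zero in $\{|z|<r\}$. For every
$a>0$ there is $r_a\in(0,r)$ such that
\begin{equation}\label{cgf}
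\sup_{|z|\le r_a}\Big|\log\E e^{zN_\la}-\sum_{j=0}^d\Lambda_j(z)L^{d-j}\Big|
=O(e^{-aL}).
\end{equation}
Consequently, for every $k\in\N$ and every $a>0$,
\begin{equation}\label{cumul}
\cum_k(N_\la)=\sum_{j=0}^d\Lambda_j^{(k)}(0)L^{d-j}+O(e^{-aL}).
\end{equation}
\end{theo}

In particular $\mu=\Lambda_0'(0)$ and $\sigma^2=\Lambda_0''(0)$. We also set
$\kappa:=\Lambda_0'''(0)$. The next result gives the individual
probabilities, including exponentially small ones, with a relative error of
any prescribed polynomial order.

\begin{theo}\label{thm2}
There are $\eps>0$ and real analytic functions $I_0,I_1,\ldots$ on
$[\mu-\eps,\mu+\eps]$ such that for each integer $m\ge0$, as $\la\to\infty$,
\begin{equation}\label{local}
P[N_\la=n]=\frac1{\sqrt{2\pi\la}}
\exp\Big(-\sum_{j=0}^mI_j(n/\la)L^{d-j}+O(L^{d-m-1})\Big)
\end{equation}
uniformly over the integers $n$ with $|n-\mu\la|\le\eps\la$. Here
$I_0(x)=sx-\Lambda_0(s)$, where $s$ is the solution near $0$ of
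$\Lambda_0'(s)=x$.
\end{theo}

The third result identifies the constant in the normal approximation, and
controls the relative error in the tails.

\begin{theo}\label{thm3}
We have
\begin{equation}\label{exact}
\lim_{\la\to\infty}\la^{1/2}\sup_{t\in\R}|P[Z_\la\le t]-\Phi(t)|
=\frac{3\sigma^2+|\kappa|}{6\sqrt{2\pi}\,\sigma^3}.
\end{equation}
Also, there is $\eps'>0$ such that for either choice of sign, uniformly over
$0\le x\le\eps'\sqrt\la$,
\begin{equation}\label{cramer}
\frac{P[\pm Z_\la\ge x]}{1-\Phi(x)}
=\exp\Big(O\Big(\frac{1+x^3}{\sqrt\la}\Big)\Big).
\end{equation}
\end{theo}

\medskip\noindent{\bf Remarks.}

1. {\em Finite size corrections.} By \eqref{cumul}, a $d$-th difference in
$L$ removes the boundary effects. For every $a>0$,
\[
\mu=\frac1{d!}\sum_{k=0}^d(-1)^{d-k}\binom dk\E N_{(L+k)^d}+O(e^{-aL}),
\]
and the same formula with variances in place of means gives $\sigma^2$.

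2. {\em Finite input.} When only $O(\la)$ solids arrive, a local central
limit theorem is due to Penrose and Peres \cite{PP}, moderate deviations are
treated in \cite{BESY,ERS}, and large deviations on the logarithmic scale in
\cite{SY}. At saturation, Krapivsky \cite{Kr} computes cumulant generating
functions for one-dimensional models.

3. {\em Stabilization.} The proof of \eqref{old} bounds the radius of the
region that determines the packing near one point. To reach \eqref{cgf} we
need bounds that are exponential in the volume of the region attached to
many points at once. Section \ref{secgen} formulates a suitable condition
and derives general expansions from it. Section \ref{secstab} verifies the
condition, using the local saturation lemma of \cite{SPY} and the causal
chains of \cite{PY,SPY}. The idea of turning a percolation picture of
dependence into a convergent cluster expansion appears in Ott's work on the
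Ising model \cite{Ott}.

4. {\em Unit jamming variability.} Theorem \ref{thm2} would fail if $N_\la$
favoured one residue class modulo some integer. The jamming variability of
\cite{SPY} compares packings of two different densities, and does not
exclude this. In Section \ref{secunit} we construct a local change that
alters the count by exactly one. The conditioning by which we exploit it is
of the kind used in \cite{SPY,PP}.

5. {\em Independent summands.} The constant in \eqref{exact} has the form
found by Esseen \cite{Es} for sums of independent variables of span one. The
passage from generating functions to Theorems \ref{thm2} and \ref{thm3} is
the classical saddle point method; compare \cite{CS,FMN}.

6. {\em Scope.} We do not evaluate the coefficients, nor do we show that the
surface coefficient $\Lambda_1'(0)$ is non-zero. Nothing is asserted about
densities $n/\la$ far from $\mu$.

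7. {\em Conventions.} The theorems are unaffected by a change of the unit of
length, so we assume that the Euclidean diameter of $S$ is less than $1/2$.
The letters $c$ and $C$ denote positive constants, independent of $\la$,
whose values may change. We write $\#$ for cardinality, and $|A|$ for the
volume of $A\subset\R^d$.

\section{Terminology, general expansions}\label{secgen}

Let $\Po$ be a Poisson process of unit intensity on $\R^d\times[0,\infty)$,
the last coordinate being time. For $A\subset\R^d$ put
$A_+:=A\times[0,\infty)$. A {\em box} is a set $D=\prod_j[a_j,b_j)$ all of
whose sides have length at least $1$. In this section $H(D)$ is a functional
of $\Po$, defined for each box $D$, whose law is unchanged when $D$ is
translated by any vector of $\R^d$. We put $H_\la:=H(Q_\la)$.

A family $(Y^D)$ of random objects indexed by boxes is {\em localized in}
$A\subset\R^d$ if each $Y^D$ is determined by $\Po\cap A_+$, and
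$Y^D=Y^{D'}$ almost surely whenever $D\cap A=D'\cap A$.

Given $\ell\in\N$, attach to each site $v\in\Z^d$ the {\em block}
$B_v:=\ell v+[0,\ell)^d$. For $W\subset\Z^d$ put
\[
W^{[k]}:=\bigcup\{B_u:\ |u-v|_\infty\le k\text{ for some }v\in W\}.
\]
Call $W$ {\em $k$-connected} if it is connected when sites at
$|\cdot|_\infty$-distance at most $k$ are joined. If each site is labelled
good or bad, a {\em piece} is either a single good site or a $1$-connected
component of the set of bad sites.

\begin{defn}\label{defblock}
$H$ is {\em block stabilizing} if for each $a>0$ there are $\ell\in\N$ and
$M<\infty$, and for each box $D$ there are random variables $X_v^D\in[0,M]$
and random labels of the sites $v\in\Z^d$ as good or bad, such that:
\begin{enumerate}
\item[(i)] $H(D)=\sum_vX_v^D$, and if $B_v\cap D=\emptyset$ then $v$ is good
and $X_v^D=0$;
\item[(ii)] the label of $v$ is localized in $\{v\}^{[2]}$, and
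$P[v\text{ is bad}]\le e^{-a\ell}$;
\item[(iii)] for each finite $\Gamma\subset\Z^d$, the variable
$Y_\Gamma^D:={\bf 1}\{\Gamma\text{ is a piece}\}\sum_{v\in\Gamma}X_v^D$ is
localized in $\Gamma^{[3]}$.
\end{enumerate}
$H$ is {\em aperiodic} if it is integer-valued and there are $c_0,C_0>0$
such that for all large $\la$,
\begin{equation}\label{aper}
|\E e^{(s+\ii\theta)H_\la}|\le\exp(C_0|s|\la-c_0\theta^2\la),
\qquad s\in[-1,1],\ \theta\in[-\pi,\pi].
\end{equation}
\end{defn}

\begin{theo}\label{general}
If $H$ is block stabilizing, then Theorem \ref{thm1} holds with $H_\la$ in
place of $N_\la$, the functions $\Lambda_j$ depending on $H$. If $H$ is also
aperiodic, then $\Lambda_0''(0)>0$ and Theorems \ref{thm2} and \ref{thm3}
hold for $H_\la$.
\end{theo}

The proof occupies the remainder of this section. It uses the following
theorem of Koteck\'y and Preiss \cite{KP}. Consider a countable set of
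{\em polymers} $W$, with complex weights $w(W)$ and a symmetric reflexive
relation $\nsim$ of incompatibility. For a finite family $\mathcal F$ of
polymers, let $\Xi(\mathcal F)$ be the sum of $\prod w(W)$ over its pairwise
compatible subfamilies. Suppose that non-negative functions $\alpha,\beta$
satisfy
\begin{equation}\label{KP1}
\sum_{W'\nsim W}|w(W')|e^{\alpha(W')+\beta(W')}\le\alpha(W)
\quad\text{for all }W.
\end{equation}
Then $\Xi(\mathcal F)\ne0$ and, with the logarithm continued from zero
weights,
\[
\log\Xi(\mathcal F)=\sum_{\mathcal C\subset\mathcal F}w^T(\mathcal C),\qquad
w^T(\mathcal C):=\sum_{\mathcal B\subset\mathcal C}
(-1)^{\#(\mathcal C\setminus\mathcal B)}\log\Xi(\mathcal B).
\]
Moreover $w^T(\mathcal C)=0$ unless $\mathcal C$ is connected under $\nsim$,
and
\begin{equation}\label{KP2}
\sum_{\mathcal C\nsim W}|w^T(\mathcal C)|
\exp\Big(\sum_{W'\in\mathcal C}\beta(W')\Big)\le\alpha(W),
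\end{equation}
where $\mathcal C\nsim W$ means that some member of $\mathcal C$ is
incompatible with $W$.

\begin{proof}[Proof of \eqref{cgf} and \eqref{cumul}]
Let $b$ be large, and apply Definition \ref{defblock} with $5^db$ in place
of $a$. Put $q:=e^{-b\ell}$, choose $\rho>0$ with $e^{\rho M}-1\le q$, and
let $|z|<\rho$. Let $V_D$ be the set of sites whose blocks meet $D$, so that
$\#V_D\le3^d|D|$.

{\em Step 1: polymers.} We have $H(D)=\sum_\Gamma Y^D_\Gamma$, and distinct
pieces are disjoint. Expanding $\prod_\Gamma(1+(e^{zY^D_\Gamma}-1))$
therefore gives
\[
e^{zH(D)}=\sum_{W\subset V_D}g^D_W,\qquad
g^D_W:=\sum_{\text{partitions }\Pi\text{ of }W}\ \prod_{\Gamma\in\Pi}
(e^{zY^D_\Gamma}-1),
\]
with $g^D_\emptyset=1$. Only a partition into pieces can contribute to
$g_W^D$, and there is at most one such partition. By (i), $g_W^D=0$ unless
$W\subset V_D$. By (iii), $g_W^D$ is localized in $W^{[3]}$.

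If $W_1,\ldots,W_k$ are the $6$-connected components of $W$, then
$g_W^D=\prod_ig_{W_i}^D$, since pieces are $1$-connected. The factors are
independent, since the sets $W_i^{[3]}$ are disjoint. Take as polymers the
finite non-empty $6$-connected subsets of $\Z^d$, with weights
$w_D(W):=\E g_W^D$, and call two of them incompatible if their distance is
at most $6$. Then $\E e^{zH(D)}$ is the partition function $\Xi$ of the
polymers contained in $V_D$.

{\em Step 2: convergence.} The bound
$|e^{zY_\Gamma^D}-1|\le e^{\rho M\#\Gamma}-1$ is at most $q$ for a single
site, and at most $2^{\#\Gamma}$ in general. Hence
\[
|g_W^D|\le\prod_{v\in W}\big(q+2\cdot{\bf 1}\{v\text{ is bad}\}\big).
\]
By (ii), the labels in one residue class modulo $5\Z^d$ are independent. So
the sites of a finite set $U$ are all bad with probability at most
$q^{\#U}$. Multiplying out the product, we obtain
\[
|w_D(W)|\le(3q)^{\#W}.
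\]
Put $\Delta:=13^d$. At most $\Delta^{2k}$ polymers of size $k$ contain a
given site. With $\alpha(W):=\#W$ and $\beta(W):=(b\ell/2)\#W$, the left
side of \eqref{KP1} is at most
\[
\Delta\,\#W\sum_{k\ge1}(3e\Delta^2e^{-b\ell/2})^k .
\]
As $\ell\ge1$, condition \eqref{KP1} holds once $b$ exceeds a constant
depending only on $d$.

Thus $\E e^{zH(D)}\ne0$, and $F(D):=\log\E e^{zH(D)}$ is holomorphic in
$|z|<\rho$. Let $\chi_D(V)$ be the sum of $w_D^T(\mathcal C)$ over the
families $\mathcal C$ with union $V$. By \eqref{KP2} with $W=\{v\}$,
\begin{equation}\label{chi}
F(D)=\sum_V\chi_D(V),\qquad
\sum_{V\ni v}|\chi_D(V)|e^{b\ell\#V/2}\le1 .
\end{equation}
Here $\chi_D(V)$ vanishes unless $V$ is a $6$-connected subset of $V_D$, and
it depends on $D$ only through $D\cap V^{[3]}$. Note that \eqref{chi} gives
\begin{equation}\label{Fbound}
|F(D)|\le3^d|D|.
\end{equation}

{\em Step 3: second differences.} By translation invariance, $F(D)$ is a
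function $F(x_1,\ldots,x_d)$ of the side lengths of $D$. Fix $n\in\N$ and
consider this function on $[n,n+2]^d$. Let $n\le y\le y+2h\le n+2$. Let
$D_1,\ldots,D_4$ be boxes whose first factors are
\[
[-h,y+h),\qquad[-h,y),\qquad[0,y+h),\qquad[0,y),
\]
and whose other factors agree and have lengths in $[n,n+2]$. Then
\begin{equation}\label{second}
F(D_1)-F(D_2)-F(D_3)+F(D_4)
\end{equation}
is a second difference of $F$ in $x_1$, with step $h$.

Insert \eqref{chi} into \eqref{second}. If $V^{[3]}$ misses the half-space
$\{x_1<0\}$, then $\chi_{D_1}(V)=\chi_{D_3}(V)$ and
$\chi_{D_2}(V)=\chi_{D_4}(V)$, so $V$ contributes nothing. The same is true
if $V^{[3]}$ misses $\{x_1\ge y\}$. For $6$-connected $V$, the width of
$V^{[3]}$ in any coordinate direction is at most $7\ell\#V$. So only sets
with $\#V\ge n/(7\ell)$ contribute, and \eqref{second} has modulus at most
\[
\eps_n:=4\cdot3^d(n+2)^de^{-bn/14}.
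\]
The other coordinates are treated in the same way.

{\em Step 4: interpolation.} Suppose that $g$ is bounded on $[n,n+2]$,
vanishes at both endpoints, and has all its second differences bounded by
$\eps_n$. The second difference centred at $x$ which reaches the nearer
endpoint gives $2|g(x)|\le\eps_n+\sup|g|$. Hence $\sup|g|\le\eps_n$.

Let $\mathcal I_j$ denote affine interpolation in $x_j$ between $n$ and
$n+2$. By \eqref{Fbound} and the previous paragraph,
$|F-\mathcal I_jF|\le\eps_n$. Each $\mathcal I_j$ is a contraction in the
supremum norm, so $|F-\mathcal I_1\cdots\mathcal I_dF|\le d\eps_n$ on
$[n,n+2]^d$. Restricting to the diagonal, we obtain a polynomial $p_n$ of
degree at most $d$, with coefficients holomorphic in $z$, such that
\[
|F(Q_\la)-p_n(L)|\le d\eps_n,\qquad n\le L\le n+2 .
\]
On $[n+1,n+2]$ we have $p_{n+1}-p_n=O(\eps_n)$. By Lagrange interpolation,
the coefficients of $p_{n+1}-p_n$ are $O(n^d\eps_n)$, uniformly in $z$. The
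coefficients of $p_n$ therefore converge uniformly to holomorphic functions
$\Lambda_j$, and
\[
\sup_{|z|<\rho}\Big|F(Q_\la)-\sum_{j=0}^d\Lambda_j(z)L^{d-j}\Big|
=O(L^{3d}e^{-bL/14}).
\]
This relation determines the $\Lambda_j(z)$, so different choices of $b$
give the same functions near $0$. They are real for real $z$ and vanish at
$0$. Let $r$ be the value of $\rho$ for one admissible $b$. Taking $b>14a$
yields \eqref{cgf}, and Cauchy's inequalities yield \eqref{cumul}.
\end{proof}

From now on $H$ is also aperiodic, and $\mu,\sigma^2,\kappa$ are the first
three derivatives of $\Lambda_0$ at $0$. By \eqref{cgf} and \eqref{aper},
$\operatorname{Re}\Lambda_0(\ii\theta)\le-c_0\theta^2$ for small real
$\theta$. Hence $\sigma^2\ge2c_0>0$.

\begin{proof}[Proof of \eqref{local}]
Put $\psi(z,h):=\sum_{j=0}^dh^j\Lambda_j(z)$, and let primes denote
derivatives in $z$. Let $r_1$ be the radius in \eqref{cgf} for $a=1$. Choose
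$h_0>0$ and $\theta_0\in(0,1)$, with $2\theta_0<r_1$, such that
$|\psi''(z,h)-\sigma^2|\le\sigma^2/2$ for $|z|\le2\theta_0$ and
$|h|\le h_0$. For real $s,\theta\in[-\theta_0,\theta_0]$ and
$h\in[-h_0,h_0]$, Taylor's formula gives
\begin{equation}\label{gauss}
\operatorname{Re}\psi(s+\ii\theta,h)\le\psi(s,h)-\sigma^2\theta^2/4 .
\end{equation}
Next choose $s_0\in(0,\theta_0)$ such that
$C_0|s|+|\psi(s,h)|\le c_0\theta_0^2/2$ for $|s|\le s_0$ and $|h|\le h_0$.

Take $h=1/L$. In the inversion formula
\[
P[H_\la=n]=\frac1{2\pi}\int_{-\pi}^\pi
e^{-(s+\ii\theta)n}\,\E e^{(s+\ii\theta)H_\la}\,d\theta,
\]
use \eqref{cgf} and \eqref{gauss} for $|\theta|\le\theta_0$, and use
\eqref{aper} elsewhere. Uniformly in $n\in\Z$ and $|s|\le s_0$, this gives
\begin{equation}\label{invert}
e^{sn-\la\psi(s,h)}P[H_\la=n]
=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}
e^{\la[\psi(s+\ii\theta,h)-\psi(s,h)]-\ii\theta n}\,d\theta+O(e^{-cL}).
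\end{equation}

By the implicit function theorem, the equation $\psi'(s,h)=x$ has a real
analytic solution $s=s(x,h)\in(-s_0,s_0)$ for $|x-\mu|<2\eps$ and $|h|$
small, provided $\eps$ is small. Use this $s$ in \eqref{invert}, with
$x=n/\la$, and substitute $\theta=u/\sqrt\la$. By \eqref{gauss}, the range
$|u|>\log\la$ contributes less than any power of $1/\la$. For
$|u|\le\log\la$ the integrand is
\[
e^{-\psi''(s,h)u^2/2}
\exp\Big(\sum_{k\ge3}\frac{\psi^{(k)}(s,h)}{k!}(\ii u)^k\la^{1-k/2}\Big).
\]
Expand the second factor in powers of $\la^{-1/2}$ up to order $2m+1$. The
remainder is at most $\la^{-m-1}$ times a fixed polynomial in $|u|$. The odd
powers have coefficients odd in $u$, and integrate to zero. With
$J(x,h):=sx-\psi(s,h)$, we obtain
\begin{equation}\label{saddle}
P[H_\la=n]=\frac{e^{-\la J(x,h)}}{\sqrt{2\pi\la\psi''(s,h)}}
\Big(1+\sum_{k=1}^m b_k(x,h)\la^{-k}+O(\la^{-m-1})\Big),
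\end{equation}
uniformly for $|x-\mu|\le\eps$. Each $b_k$ is a polynomial in
$1/\psi''(s,h)$ and the higher derivatives of $\psi$ at $(s,h)$, so it is
real analytic in $(x,h)$.

Since $\la^{-1}=h^d$, it follows that
$-\la^{-1}\log(\sqrt{2\pi\la}\,P[H_\la=n])$ equals
\[
J(x,h)+\frac{h^d}2\log\psi''(s,h)
-h^d\log\Big(1+\sum_{k=1}^mb_k(x,h)h^{dk}\Big)+O(h^{d(m+2)}).
\]
The explicit part is real analytic near $[\mu-\eps,\mu+\eps]\times\{0\}$.
For $j\le m$, let $I_j(x)$ be its $j$-th Taylor coefficient in $h$; this
does not change when $m$ is increased. Taylor's theorem now gives
\eqref{local}, with $I_0(x)=J(x,0)$.
\end{proof}

For the last two proofs, let $Z_\la$ be the standardization of $H_\la$, let
$\varphi:=\Phi'$, and put
\[
\sigma_\la^2:=\Var H_\la,\qquad
u_n:=\frac{n-\E H_\la}{\sigma_\la},\qquad
\gamma_\la:=\frac{\cum_3(H_\la)}{\sigma_\la^3}.
\]
By \eqref{cumul}, we have $\la\psi^{(k)}(0,h)=\cum_k(H_\la)+O(e^{-L})$. In
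particular $\sigma_\la\sim\sigma\sqrt\la$ and
$\sqrt\la\,\gamma_\la\to\kappa/\sigma^3$. By \eqref{Fbound} and Cauchy's
inequalities, $\log\E e^{s(H_\la-\E H_\la)}\le C\la s^2$ for small real $s$.
Markov's inequality then gives
\begin{equation}\label{chernoff}
P[|Z_\la|\ge x]\le2e^{-cx^2},\qquad0\le x\le\sqrt\la .
\end{equation}

\begin{proof}[Proof of \eqref{exact}]
Take $s=0$ and $\theta=t/\sigma_\la$ in \eqref{invert}. For $|t|\le\log\la$
the integrand is
\[
e^{-\ii tu_n-t^2/2}\Big(1+\frac{\gamma_\la}6(\ii t)^3
+O\Big(\frac{1+t^6}\la\Big)\Big),
\]
and the remaining range is negligible by \eqref{gauss}. Thus, uniformly in
$n$,
\[
P[H_\la=n]=\frac{\varphi(u_n)}{\sigma_\la}
\Big(1+\frac{\gamma_\la}6(u_n^3-3u_n)\Big)+O(\la^{-3/2}).
\]
Sum this by the trapezoidal rule within the range $|u_n|\le\log\la$, and use
\eqref{chernoff} outside it. We obtain, uniformly in $n$,
\[
P[H_\la\le n]=\Phi(u_n)+\varphi(u_n)
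\Big(\frac1{2\sigma_\la}+\frac{\gamma_\la}6(1-u_n^2)\Big)
+O\Big(\frac{\log\la}\la\Big).
\]
Every real $t$ can be written as $u_n+\tau/\sigma_\la$ with $0\le\tau<1$,
and then
\[
P[Z_\la\le t]-\Phi(t)=\varphi(t)
\Big(\frac{1/2-\tau}{\sigma_\la}+\frac{\gamma_\la}6(1-t^2)\Big)
+O\Big(\frac{\log\la}\la\Big).
\]
Both $\varphi(t)$ and $|1-t^2|\varphi(t)$ are largest at $t=0$. So the main
term has modulus at most $\varphi(0)(1/(2\sigma_\la)+|\gamma_\la|/6)$. This
bound is attained up to $O(1/\la)$: take $n$ nearest to $\E H_\la$, with
$\tau=0$ if $\gamma_\la\ge0$ and $\tau\uparrow1$ otherwise. Multiplying by
$\sqrt\la$ gives \eqref{exact}.
\end{proof}

\begin{proof}[Proof of \eqref{cramer}]
We treat the upper tail; the lower tail is handled in the same way. We have
$\partial_xJ=s(x,h)$. So at $x=\psi'(0,h)$ both $J$ and $\partial_xJ$
vanish, and $\partial_x^2J=1/\psi''(0,h)$. Also $\partial_x^3J$ is bounded
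near $(\mu,0)$. Hence \eqref{saddle} with $m=0$ gives, for some $\delta>0$,
\[
P[H_\la=n]=\frac{\varphi(u_n)}{\sigma_\la}
\exp\Big(O\Big(\frac{1+|u_n|^3}{\sqrt\la}\Big)\Big),
\qquad|u_n|\le\delta\sqrt\la .
\]
So there is $C_1$ such that, for $0\le u_n\le\delta\sqrt\la$, this
probability lies between the two numbers
$\int_{u_n}^{u_{n+1}}\varphi(u)e^{\pm C_1(1+u^3)/\sqrt\la}\,du$. Decrease
$\delta$ so that $32C_1\delta\le1$.

Let $0\le x\le\delta\sqrt\la/4$, and let $y$ be the least $u_n\ge x$. Let
$Y$ have density $\varphi(y+t)/(1-\Phi(y))$ on $t\ge0$. This density is
proportional to $e^{-yt}\varphi(t)$, so $Y$ is stochastically smaller than
the modulus of a standard normal variable. Summing over $n$ and using
$(y+t)^3\le4y^3+4t^3$, we see that
$P[x\le Z_\la\le\delta\sqrt\la]/(1-\Phi(y))$ lies between
\[
e^{-C_1(1+4y^3)/\sqrt\la}\,
\E\big[e^{-4C_1Y^3/\sqrt\la};\,Y\le\delta\sqrt\la/2\big]
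\]
and
\[
e^{C_1(1+4y^3)/\sqrt\la}\,
\E\big[e^{4C_1Y^3/\sqrt\la};\,Y\le2\delta\sqrt\la\big].
\]
The first expectation is at least $1-O(\la^{-1/2})$. By the choice of
$\delta$, the second is at most
$1+4C_1\la^{-1/2}\E[Y^3e^{Y^2/4}]=1+O(\la^{-1/2})$. Since
$0\le y-x<1/\sigma_\la$, we also have
$(1-\Phi(y))/(1-\Phi(x))=\exp(O((1+x)/\sqrt\la))$.

Finally, if $\eps'$ is small then \eqref{chernoff} shows that
$P[Z_\la>\delta\sqrt\la]\le\la^{-1/2}(1-\Phi(x))$ for $x\le\eps'\sqrt\la$
and large $\la$. This proves \eqref{cramer}, and with it Theorem
\ref{general}.
\end{proof}

\section{Block stabilization of infinite input packing}\label{secstab}

Call $x,y\in\R^d$ {\em adjacent} if $x+S$ meets $y+S$, and use the same word
for space-time points with these locations. Adjacency implies
$|x-y|_\infty<1/2$. To {\em pack} a spatially bounded subset of $\Po$ is to
run through it in order of time, accepting each point that is adjacent to no
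point accepted earlier. Let $N(D)$ be the number of points accepted when
$\Po\cap D_+$ is packed. Its law is invariant under translations of $D$, and
$N(Q_\la)$ has the law of $N_\la$. The aim of this section is the following
result.

\begin{prop}\label{propblock}
The functional $N$ is block stabilizing.
\end{prop}

We need one lemma from \cite{SPY}. For a translate $U$ of $[0,1)^d$, let
$U^*$ be the concentric half-open cube of side $3$. Let $T(U)$ be the
infimum of the times $t$ with the following property: for every
$\eta\subset\Po\cap(U^*\setminus U)_+$, when $(\Po\cap U_+)\cup\eta$ is
packed, each location in $U$ is adjacent to a point accepted by time $t$.
Then $T(U)$ is determined by $\Po\cap U^*_+$, and its law does not depend on
$U$.

\begin{lemm}[{\cite[extended version, Lemma 3.3]{SPY}}]\label{lemsat}
$T(U)$ is almost surely finite.
\end{lemm}

As observed in \cite{SPY}, if $U\subset D$ then the packing of $\Po\cap D_+$
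accepts no point of $U\times(T(U),\infty)$. Indeed, let $\eta$ be the set of
points it accepts in $(U^*\setminus U)_+$. By induction over arrival times,
it accepts the same points in $U^*_+$ as the packing of
$(\Po\cap U_+)\cup\eta$.

To handle boxes with arbitrary real sides, we slide the boundary cubes
inwards. Let $D=\prod_j[a_j,b_j)$, and let $C_i:=i+[0,1)^d$ for $i\in\Z^d$.
If $C_i$ meets $D$, put
\[
U_i^D:=\prod_j[u_j,u_j+1),\qquad
u_j:=\begin{cases}a_j&\text{if }a_j>i_j,\\
b_j-1&\text{if }b_j<i_j+1,\\ i_j&\text{otherwise.}\end{cases}
\]
The first two cases exclude each other because $b_j-a_j\ge1$. We have
$C_i\cap D\subset U_i^D\subset D$, and $U_i^D$ is determined by $C_i\cap D$.
The time $T_i^D:=T(U_i^D)$ depends only on the Poisson points over the cubes
$C_{i'}$ with $|i'-i|_\infty\le2$.

Call $(x,t)\in\Po$ {\em relevant} if $x\in C_i\cap D$ and $t\le T_i^D$ for
some $i$. There are finitely many relevant points, and all other points of
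$\Po\cap D_+$ are rejected. Deleting rejected points has no effect on a
packing, so it suffices to pack the relevant points.

A {\em chain} is a sequence $(x_0,t_0),\ldots,(x_n,t_n)$ of relevant points
with $t_0>\cdots>t_n$ in which consecutive points are adjacent. Let
$\ell=2m$, with $m\ge2$ an integer. Declare $v$ {\em bad} if some chain has
$x_0\in B_v$ and $x_n\notin\{v\}^{[1]}$, and {\em good} otherwise.

\begin{lemm}\label{lembad}
For each $a>0$, if $m$ is large enough then
$P[v\text{ is bad}]\le e^{-a\ell}$ for all $D$ and $v$.
\end{lemm}

\begin{proof}
Fix $t>0$ and put $\delta(t):=P[T(U)>t]$. A chain which makes $v$ bad has
$|x_n-x_0|_\infty\ge2m$. Let $j$ be the first index with
$|x_j-x_0|_\infty\ge m$.

Suppose that $t_j>t$. Then $x_0,\ldots,x_j$ all lie in cubes $C_i$ with
$T_i^D>t$. So there is a self-avoiding path of $m$ such cubes, starting
inside $B_v$, whose successive indices are at $|\cdot|_\infty$-distance $1$.
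The times $T_i^D$ are independent within each residue class modulo $5\Z^d$.
Such a path therefore exists with probability at most
\[
(2m)^d\,3^{dm}\,\delta(t)^{m/5^d}.
\]

Suppose instead that $t_j\le t$. Steps are shorter than $1/2$, so $n-j\ge m$,
and $x_j$ lies in the cube of side $5m$ concentric with $B_v$. Thus $\Po$
contains $m$ successively adjacent points with decreasing times in $[0,t]$,
the first of them over that cube. The set of locations adjacent to a given
one has volume at most $1$. By the Mecke formula, the expected number of
such sequences is at most $(5m)^dt^m/m!$.

By Lemma \ref{lemsat} we may choose $t$ with
$3^d\delta(t)^{1/5^d}\le e^{-3a}$. The sum of the two bounds is then at most
$e^{-2am}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propblock}]
Given $a$, choose $m$ as in Lemma \ref{lembad}. Let $X_v^D$ be the number of
accepted points over $B_v$. Accepted solids are disjoint and have positive
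volume, so $X_v^D$ is bounded by a constant $M$ depending only on $S$ and
$\ell$. Condition (i) of Definition \ref{defblock} is clear.

To determine the label of $v$, we may stop chains when they first leave
$\{v\}^{[1]}$. A stopped chain visits only unit cubes which lie in or touch
$\{v\}^{[1]}$. Relevance in those cubes is decided within two further layers
of unit cubes. As $\ell\ge4$, the label is localized in $\{v\}^{[2]}$.
Together with Lemma \ref{lembad}, this gives (ii).

For (iii), note first that the event that $\Gamma$ is a piece depends only
on the labels within distance $1$ of $\Gamma$. It is therefore localized in
$\Gamma^{[3]}$. On this event, every chain starting in $\Gamma^{[0]}$ stays
in $\Gamma^{[2]}$. For a good site this follows from the definition. For a
bad component, a chain that leaves $\Gamma^{[0]}$ does so by entering the
block of a good site $u$ next to $\Gamma$, and from then on it stays in
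$\{u\}^{[1]}\subset\Gamma^{[2]}$.

By induction over arrival times, the status of a relevant point is unchanged
when we delete points that no chain from it can reach. So if $\Gamma$ is a
piece, $\sum_{v\in\Gamma}X_v^D$ can be computed by packing only the relevant
points over $\Gamma^{[2]}$. The set of these points is localized in
$\Gamma^{[3]}$, which proves (iii).
\end{proof}

\section{Unit jamming variability, aperiodicity}\label{secunit}

It remains to prove \eqref{aper}. Let $\|\cdot\|$ be the norm with closed
unit ball $K:=S-S$, so that $x$ and $y$ are adjacent exactly when
$\|x-y\|\le1$. All distances in this section refer to this norm.

A set is {\em separated} if its distinct points are at distance at least
$1$, and {\em strictly separated} if they are at distance greater than $1$.
A finite set $Y$ {\em covers} $A$ if each point of $A$ is at distance less
than $1$ from $Y$. For finite sets, strict separation and the covering of a
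given compact set both persist under small displacements of the points.

\begin{prop}\label{propunit}
There are finite sets $Y\subset4K$ and $A_0,A_1\subset\frac32K\setminus Y$,
with $\#A_1=\#A_0+1$, such that each of $Y\cup A_0$ and $Y\cup A_1$ is
strictly separated and covers $3K$.
\end{prop}

The plan is to surround the origin by $2d$ points at distance exactly $1$,
and to cover all of $3K$ except the origin. Moving these $2d$ points inwards
closes the gap, while moving them outwards makes room for one more point.
Some care is needed because $K$ may have flat faces and corners.

Call a unit vector $v$ {\em smooth} if the norm is differentiable at $v$.
The derivative there is a linear functional $f$ with $f(v)=1$ and
$|f(x)|\le\|x\|$ for all $x$. Smooth vectors are dense in the unit sphere,
because the norm is homogeneous and, being convex, is differentiable almost
everywhere.

\begin{lemm}\label{lemcone}
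Let $v_1,\ldots,v_k$ be smooth unit vectors with linearly independent
derivatives $f_1,\ldots,f_k$. Let $x\in\R^d$, and suppose that for each $j$
either
\begin{enumerate}
\item[(a)] $\min_\pm\|x\pm v_j\|>1$, or
\item[(b)] $f_j(x)=0$ and $\max_\pm\|x\pm v_j\|>1$.
\end{enumerate}
Then $x$ is in the closure of an open cone $O$ such that every $x'\in O$
sufficiently close to $x$ satisfies $\min_\pm\|x'\pm v_j\|>1$ for all $j$.
\end{lemm}

\begin{proof}
For each $j$ satisfying (b), choose a sign $e_j$ with $\|x-e_jv_j\|>1$. Let
$O$ be the set on which $e_jf_j>0$ for all these $j$. By linear independence
$O$ contains some vector $\xi$, and then $x+t\xi\in O$ for all $t>0$. For
$x'\in O$ and these $j$,
\[
\|x'+e_jv_j\|\ge e_jf_j(x'+e_jv_j)=1+e_jf_j(x')>1 .
\]
The other required inequalities are strict at $x$, so they hold near $x$.
\end{proof}

The next lemma is related to the finite-dimensional and symmetric versions
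of Kottman's theorem in \cite{GM,HKR}. We also need smoothness and
independent derivatives, so we give a direct proof.

\begin{lemm}\label{lemcore}
There are smooth unit vectors $v_1,\ldots,v_d$, with linearly independent
derivatives $f_1,\ldots,f_d$, such that $\V:=\{\pm v_1,\ldots,\pm v_d\}$ is
a strictly separated set of $2d$ points.
\end{lemm}

\begin{proof}
We choose the vectors one at a time. With $E_k:=\bigcap_{j\le k}\ker f_j$
and $E_0:=\R^d$, we maintain the additional property
\begin{equation}\label{extra}
\max_\pm\|u\pm v_j\|>1\quad\text{for all $j\le k$ and all unit vectors }
u\in E_k .
\end{equation}
Suppose that $v_1,\ldots,v_k$ have been chosen, where $0\le k<d$. Let $u$ be
an extreme point of $K\cap E_k$; it is a unit vector. If $u'\in E_k$ is a
unit vector, then $u+u'$ and $u-u'$ cannot both lie in $K$. By compactness,
all $v$ sufficiently close to $u$ therefore satisfy
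\begin{equation}\label{extra2}
\max_\pm\|v\pm u'\|>1\quad\text{for all unit vectors }u'\in E_k .
\end{equation}

By \eqref{extra}, Lemma \ref{lemcone} applies to $x=u$. Its cone meets the
unit sphere in a relatively open set with $u$ in its closure. So we can
choose a smooth unit vector $v_{k+1}$ which satisfies \eqref{extra2}, is at
distance greater than $1$ from $\pm v_1,\ldots,\pm v_k$, and has
$\|u-v_{k+1}\|<1$. Then
$f_{k+1}(u)\ge1-\|u-v_{k+1}\|>0$, whereas $f_1,\ldots,f_k$ vanish at $u$.
Hence $f_1,\ldots,f_{k+1}$ are linearly independent. Finally, \eqref{extra}
holds for $k+1$ because $E_{k+1}\subset E_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propunit}]
Take $\V$ from Lemma \ref{lemcore}. We first record two of its properties.

(P1) {\em For some $\delta\in(0,1)$, the set $\V$ covers
$\delta K\setminus\{0\}$.} By linear independence, for $x\ne0$ there are an
index $j$ and a sign $e$ with $ef_j(x)\ge c\|x\|$. Then
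$\|x-ev_j\|=1-ef_j(x)+o(\|x\|)$, which is less than $1$ for small $x$.

(P2) {\em If $x$ is at distance at least $1$ from $\V\cup\{0\}$ and $t>1$,
then $tx$ is a limit of points at distance greater than $1$ from $\V$.} We
check the hypothesis of Lemma \ref{lemcone} at $tx$. If $f_j(x)=0$, then (b)
holds because $\max_\pm\|tx\pm v_j\|\ge\|tx\|>1$. Otherwise choose a sign
$e$ with $ef_j(x)>0$. Then $\|tx+ev_j\|\ge1+tef_j(x)>1$. The convex function
$s\mapsto\|sx-ev_j\|$ is less than $1$ for small $s>0$ and at least $1$ at
$s=1$, so it exceeds $1$ at $s=t$. Thus (a) holds.

Now extend $\V$ to a maximal separated subset $\mathcal Z$ of the unit
sphere. Then extend $\mathcal Z\cup\{0\}$ to a maximal separated subset
$\mathcal Z'$ of $3K$. Both sets are finite. We claim that
$\mathcal Z'\setminus\{0\}$ covers $3K\setminus\{0\}$. If $1<\|x\|\le3$,
maximality gives a point of $\mathcal Z'$ at distance less than $1$ from
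$x$, and this point is not $0$. If $x=su$ with $\|u\|=1$ and $0<s\le1$,
maximality gives $z\in\mathcal Z$ with $\|u-z\|<1$, and then
\[
\|x-z\|\le s\|u-z\|+(1-s)\|z\|<1 .
\]

Put $Y_0:=\mathcal Z'\setminus(\V\cup\{0\})$, and let $G$ be the compact
shell $\{x:\delta/2\le\|x\|\le3\}$. For $t>1$ the set $tY_0\cup\{0\}$ is
strictly separated. Fix $t\in(1,4/3)$ so close to $1$ that $\V\cup tY_0$
still covers $G$. By (P2), an arbitrarily small displacement moves each
point of $tY_0$ to distance greater than $1$ from $\V$. We thus obtain a set
$Y\subset4K$, disjoint from $\V\cup\{0\}$, such that $Y\cup\V$ and
$Y\cup\{0\}$ are strictly separated and $Y\cup\V$ covers $G$.

With $Y$ now fixed, set
\[
A_0:=(1-\eta)\V,\qquad A_1:=(1+\eta)\V\cup\{0\}.
\]
For small $\eta\in(0,1/2)$, each $A_k$ is disjoint from $Y$, and $Y\cup A_k$
is strictly separated and covers $G$. It remains to consider $x$ with
$\|x\|\le\delta/2$. Such an $x$ is covered by $0\in A_1$. Also
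$x/(1-\eta)\in\delta K$, so by (P1) this point is at distance at most $1$
from $\V$, even when $x=0$. Hence $x$ is at distance at most $1-\eta$ from
$A_0$.
\end{proof}

\begin{lemm}\label{lemaper}
The functional $N$ is aperiodic.
\end{lemm}

\begin{proof}
Take $Y,A_0,A_1$ from Proposition \ref{propunit}. Choose $\gamma\in(0,1/2)$
such that each $Y\cup A_k$ stays strictly separated, and still covers $3K$,
when its points are moved by at most $\gamma$.

The cube $Q_\la$ contains $\nu:=\lfloor L/6\rfloor^d$ disjoint translates of
$[-3,3)^d$, which we call {\em cells}. Within a cell we use coordinates with
origin at its centre. The {\em early points} of a cell are the points of
$\Po$ over it with time at most $1$. Say that a cell has {\em type}
$k\in\{0,1\}$ if it has exactly one early point over each of the disjoint
balls $y+\gamma K$, $y\in Y\cup A_k$, and no other early points. The two
types exclude each other, and type $k$ has probability
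\[
p_k=e^{-6^d}|\gamma K|^{\#Y+\#A_k}>0 .
\]
Call a cell {\em active} if it has one of the two types. The number $R$ of
active cells is binomial with parameters $\nu$ and $p:=p_0+p_1$.

Let $\mathcal M$ be the $\sigma$-field generated by the set of active cells,
by their early points over $Y+\gamma K$, and by all points of $\Po$ which
are not early points of active cells. The early points over $Y+\gamma K$
have the same conditional law under either type. So, given $\mathcal M$, the
types of the active cells are independent Bernoulli variables with parameter
$\omega:=p_1/p\in(0,1)$.

Consider an active cell, and let $\tilde Y$ be the set of locations of its
early points in $Y+\gamma K$. Its other early points lie over $2K$, and its
early points together cover $3K$. The set of locations adjacent to its early
points is therefore
\begin{equation}\label{excluded}
3K\cup(\tilde Y+K),
\end{equation}
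whatever the type. This set lies inside the cell, since
$K\subset[-1/2,1/2]^d$ and $\tilde Y\subset\frac92K$. Hence all early points
of the cell are accepted. Every other point over \eqref{excluded} arrives
after time $1$ and is rejected. A point lying over none of the sets
\eqref{excluded} is adjacent to no early point of an active cell, so the
packing of such points is $\mathcal M$-measurable. It follows that
$N(Q_\la)$ is the sum of an $\mathcal M$-measurable variable and the types
of the active cells.

For $|s|\le1$ and $|\theta|\le\pi$, the identity
$|x+ye^{\ii\theta}|^2=(x+y)^2-2xy(1-\cos\theta)$ gives
\[
|1-\omega+\omega e^{s+\ii\theta}|\le(1-\omega+\omega e^s)e^{-c\theta^2}.
\]
Conditioning on $\mathcal M$, and then using $0\le N(Q_\la)\le C\la$, we
obtain
\[
|\E e^{(s+\ii\theta)N(Q_\la)}|
\le\E\big[e^{sN(Q_\la)}e^{-c\theta^2R}\big]
\le e^{C|s|\la}\big(1-p+pe^{-c\theta^2}\big)^\nu .
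\]
Since $\nu\ge12^{-d}\la$ for $L\ge6$, this implies \eqref{aper}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
The functional $N$ is block stabilizing by Proposition \ref{propblock}, and
aperiodic by Lemma \ref{lemaper}. Since $N(Q_\la)$ has the law of $N_\la$,
all three theorems follow from Theorem \ref{general}.
\end{proof}

\end{document}
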